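\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}

\title{Stable knots and links in a reaction--diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations have long indicated that a homogeneous bistable medium can support stable knotted patterns. We prove that such patterns exist for a FitzHugh--Nagumo type system in $\R^3$ consisting of one bistable component and finitely many linear diffusing chemicals. We first construct a finite linear combination of Green functions for which a straight filament is linearly stable, has zero line tension, and repels distant filaments. We then prove an energy barrier against breaking and crossing of curved filaments that is independent of their length. Combining these results, we show that one fixed set of chemicals supports a Lyapunov stable stationary pattern in the shape of any prescribed knot or non-split link, when the three parameters of the bistable component are suitably chosen. The pattern consists of a tube of nearly constant radius around the link and nothing else. Any finite collection of knots and non-split links can be realized in a single medium.
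\end{abstract}

\section{Introduction}

Reaction and diffusion can divide a homogeneous medium into regions of high and low concentration. In three dimensions, such a region may be a thin filament, and a closed filament may be knotted. Nothing in a reaction--diffusion equation forbids a filament to shrink, to break, or to pass through itself. It is therefore not clear whether a knot can persist.

Knotted structures in chemical media were proposed by \citet{WS}, who considered the filaments of scroll waves; see \citet{SW} for a numerical study of their stability. For bistable media, \citet{MK} found stable stationary links and knots in simulations of a FitzHugh--Nagumo type model. To the best of our knowledge, the existence of a stable knotted pattern has not been proved for any spatially homogeneous reaction--diffusion system. We address this problem for stationary patterns of the following system:
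\begin{equation}\label{eq:FHN}
\left\{
\begin{aligned}
\frac{\partial u}{\partial t}&=\eps^2\Delta u+u(1-u)(u-\alpha)-\eta\sum_{j=1}^M a_jv_j,\\
\xi\frac{\partial v_j}{\partial t}&=d_j\Delta v_j-v_j+u\qquad(j=1,\dots,M)
\end{aligned}
\right.\qquad\text{in }\R^3\times(0,\infty).
\end{equation}
Here $u$ is a bistable component with threshold $\alpha$ and interface width $\eps$. It produces the chemicals $v_j$, which have diffusion coefficients $d_j>0$ and relaxation time $\xi>0$. The $j$-th chemical is an inhibitor if $a_j>0$ and an activator if $a_j<0$, and $\eta>0$ is the overall strength of the feedback. The case $M=1$ is the classical FitzHugh--Nagumo system.

Rigorous results on related models concern other geometries or do not include stability. \citet{EP} realized compact hypersurfaces of arbitrary topology in level sets of solutions of the Allen--Cahn equation in higher dimensions. A scalar equation, however, has no stable nonconstant equilibria in convex domains with the Neumann condition \citep{CH,Matano}. For sharp interface models with Coulomb repulsion, \citet{RW} constructed an unknotted toroidal equilibrium. For screened repulsion, recent work treats the stability of balls \citep{BDT} and the existence of Delaunay type interfaces \citep{FF}.

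Our approach is motivated by the work of \citet{IMT} on haptotaxis and chemotaxis. The Green function of $-d\Delta+1$ in $\R^3$ is
\[
G_d(x)=\frac{e^{-|x|/\sqrt d}}{4\pi d|x|}.
\]
At equilibrium $v_j=G_{d_j}*u$, so the chemicals act on $u$ through the kernel
\begin{equation}\label{eq:K}
K=\sum_{j=1}^M a_jG_{d_j}.
\end{equation}
They showed that such sums approximate an arbitrary radial interaction, and hence that finitely many fast chemicals can reproduce a prescribed nonlocal model. This idea goes back to \citet{NTY} in one dimension and was developed by \citet{MT} and \citet{IT}. The comparison in \citet{IMT} concerns finite time intervals. We use the same idea to design a kernel for which knots are stable for all time. Their $L^1$ approximation of $\nabla K$ does not control the bending stiffness of a filament, so we prove a version in a norm that does.

The mechanism is as follows. If a filament has zero line tension, the energy of a knot of size $\Lambda$ is of order $1/\Lambda$. If breaking or crossing costs a fixed amount of energy, a sufficiently large knot cannot untie. A small positive tension then keeps it from growing. Minimization within a knot class under self-repulsion is familiar for curves \citep{OHara,vdM}, and filaments governed by curvature energies occur in models of amphiphilic mixtures \citep{DP}. The passage from a sharp interface energy to stable diffuse patterns is in the spirit of \citet{KS}.

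The paper makes two contributions. The first is an energy barrier for arbitrary measurable sets that are locally close to cylinders. It does not depend on the length or the knot type of the filament. The second is the construction of chemicals to which this barrier applies. Together they yield stable knots of every type.

Section~\ref{sec:results} states the assumptions and the main results. Section~\ref{sec:kernel} constructs the kernel, and Section~\ref{sec:barrier} proves the energy barrier. Section~\ref{sec:exist} establishes the existence and the shape of the stationary solutions. Section~\ref{sec:stab} proves their stability, and the last section contains concluding remarks.

\section{Assumptions and main results}\label{sec:results}

We write $\|\cdot\|$ for the $L^2$ norm and $B(p,r)$ for an open ball. For $\Gamma\subset\R^3$, let $T_r(\Gamma)=\{x:\dist(x,\Gamma)<r\}$. A \emph{straight tube} is a set $T_1(\Gamma)$ where $\Gamma$ is a line. Let $D\subset\R^2$ be the unit disc, $Z=\R\times D$, and $n(\theta)=(\cos\theta,\sin\theta)$.

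For a radial kernel $K$, the function $K*\one_Z$ depends only on the distance $r$ from the axis. We define
\begin{equation}\label{eq:defs}
\begin{gathered}
h=-(K*\one_Z)(1),\qquad \phi=h+K*\one_Z,\qquad
\sigma=\pi h+\frac12\int_D K*\one_Z\,dz,\\
\lambda_m(k)=\phi'(1)+\int_\R\int_0^{2\pi}K\bigl(\ell,n(\theta)-n(0)\bigr)e^{i(m\theta+k\ell)}\,d\theta\,d\ell
\qquad(m\in\mathbb Z,\ k\in\R).
\end{gathered}
\end{equation}
The sharp interface energy of a set $\Omega\subset\R^3$ of finite volume is
\[
E(\Omega)=\frac12\int_\Omega\int_\Omega K(x-y)\,dx\,dy+h|\Omega|.
\]
The choice of $h$ makes $Z$ a critical point of $E$. The number $\sigma$ is its energy per unit length, or line tension, and $\lambda_m(k)$ is the symbol of the second variation. We use the following assumptions.
\begin{itemize}
\item[(K1)] $K$ has the form \eqref{eq:K} and belongs to $C^4(\R^3)$. There is $R_0$ such that $K(x)>0$ for $|x|\ge R_0$.
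\item[(K2)] $h>0$, $\phi<0$ on $[0,1)$, $\phi>0$ on $(1,\infty)$, and $\phi'(1)>0$.
\item[(K3)] $\sigma=0$.
\item[(K4)] There is $c>0$ such that $\lambda_m(k)\ge c$ for $m\ne\pm1$ and $\lambda_{\pm1}(k)\ge c\min\{k^4,1\}$, for all $k\in\R$.
\end{itemize}
Under (K1), the singularities of the Green functions cancel, and $K$ and its derivatives decay exponentially.

\begin{theorem}\label{thm:kernel}
There exist $M\in\mathbb N$, real numbers $a_j$ and positive numbers $d_j$ such that \eqref{eq:K} satisfies \textup{(K1)--(K4)}.
\end{theorem}

For a radius $R\ge20$ and $u\in L^2(\R^3)$, we measure the local deviation of $u$ from straight tubes by
\[
\omega(u)=\sup_{p\in\R^3}\ \inf_T\int_{B(p,R)}|u-\one_T|\,dx .
\]
The infimum is over all straight tubes, including those that miss the ball. A \emph{link} is a finite nonempty union of disjoint smooth closed curves. It is \emph{non-split} if no embedded sphere separates its components. In particular, every knot is a non-split link.

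\begin{theorem}\label{thm:barrier}
Assume \textup{(K1)--(K4)}. For every sufficiently large $R$ there is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$, there is $c_\delta>0$ with the following property. Every measurable set $\Omega$ of finite volume satisfies
\[
E(\Omega)\ge0\quad\text{if }\omega(\one_\Omega)\le\delta,
\qquad
E(\Omega)\ge c_\delta\quad\text{if }\delta/4\le\omega(\one_\Omega)\le\delta .
\]
On the other hand, for every link $\Gamma_0$, the sets $\Omega_\Lambda=T_1(\Lambda\Gamma_0)$ satisfy $E(\Omega_\Lambda)\to0$ and $\omega(\one_{\Omega_\Lambda})\to0$ as $\Lambda\to\infty$.
\end{theorem}

We consider \eqref{eq:FHN} in the phase space $\mathcal H=H^1(\R^3)\times L^2(\R^3)^M$. The reaction terms are locally Lipschitz from $\mathcal H$ to $L^2(\R^3)^{M+1}$. Hence the problem is locally well posed, and solutions continue as long as they stay bounded \citep{Henry}.

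\begin{definition}\label{def:pattern}
Let $\Gamma_0$ be a link and $0<\varrho<1/4$. A stationary solution $(u,v_1,\dots,v_M)\in\mathcal H$ is a \emph{$\varrho$-tube of type $\Gamma_0$} if there is a link $\Gamma$ isotopic to $\Gamma_0$, with curvature at most $\varrho$ and with an embedded normal tube of radius $2$, such that
\[
|u-1|<\varrho\quad\text{in }T_{1-\varrho}(\Gamma),\qquad
|u|<\varrho\quad\text{in }\R^3\setminus T_{1+\varrho}(\Gamma).
\]
\end{definition}

The main result is the following.

\begin{theorem}\label{thm:main}
Fix $M$, $\{a_j\}$ and $\{d_j\}$ as in Theorem~\ref{thm:kernel}, and assume
\[
0<\xi\le\Bigl(\sum_{j=1}^M(1+|a_j|)^2\Bigr)^{-1}.
\]
Let $\Gamma_0$ be any non-split link and $0<\varrho<1/4$. Then there are positive numbers $\tau_0$, $\eta_0(\tau)$ and $\eps_0(\tau,\eta)$ such that, whenever
\[
0<\tau<\tau_0,\qquad 0<\eta<\eta_0(\tau),\qquad 0<\eps<\eps_0(\tau,\eta),\qquad
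\alpha=\tfrac12+6\eta(h+\tau),
\]
system \eqref{eq:FHN} has a stationary solution with the following properties.
\begin{itemize}
\item[(a)] It is a $\varrho$-tube of type $\Gamma_0$.
\item[(b)] It is Lyapunov stable in $\mathcal H$.
\item[(c)] Every solution starting sufficiently close to it is global and converges in $\mathcal H$, as $t\to\infty$, to a $\varrho$-tube of type $\Gamma_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The chemicals do not depend on the link. Taking the smallest of finitely many thresholds, we see that any finite collection of knots and non-split links is realized by stable stationary solutions of a single system \eqref{eq:FHN}.
\end{remark}

\section{Construction of the kernel from Green functions}\label{sec:kernel}

Write $\hat K(q)$ for the Fourier transform of a radial kernel at frequencies of length $q$, so that $\hat G_d(q)=(1+dq^2)^{-1}$. Put $\tilde K(x)=\hat K(\sqrt x)$ and
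\[
\|K\|_*=\max_{0\le l\le2}\ \sup_{x\ge0}\,(1+x)^5|\tilde K^{(l)}(x)| .
\]
Let $\mathcal S$ be the space of sums \eqref{eq:K} with $\|K\|_*<\infty$. Their Fourier transforms are $O(q^{-10})$, so $\mathcal S\subset C^4(\R^3)$.

\subsection{Approximation by Green functions}

\begin{lemma}\label{lem:approx}
If $\tilde K$ is smooth on $[0,\infty)$ and decreases rapidly together with its derivatives, then $K$ is a limit of elements of $\mathcal S$ in the norm $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Set $y=(1+x)^{-1}$ and write $\tilde K=y^5g(y)$. Then $g$ is smooth on $[0,1]$. Since $d/dx=-y^2d/dy$, we have $\|K\|_*\le C\|g\|_{C^2[0,1]}$. By the Weierstrass theorem, it suffices to treat $\tilde K=y^N$ with $N\ge5$. As $\epsilon\downarrow0$,
\[
\prod_{l=1}^N\frac1{1+(1+l\epsilon)x}=y^N\prod_{l=1}^N\frac1{1+l\epsilon(1-y)}
\]
converges to $y^N$ in this norm. The poles on the left are distinct, so partial fractions show that it represents an element of $\mathcal S$.
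\end{proof}

Let $J_m$ and $I_m$ denote the Bessel and modified Bessel functions; the facts about them that we use are in \citet{Watson}. The Fourier transform of $\one_D$ is $2\pi J_1(q)/q$. Together with $J_1'=J_0-J_1/q$ and the addition theorem for $J_0$, this gives
\begin{equation}\label{eq:bessel}
\begin{gathered}
(K*\one_Z)(r)=\int_0^\infty\hat K(q)J_1(q)J_0(qr)\,dq,\qquad
\sigma=-\pi\int_0^\infty\hat K J_1J_1'\,dq,\\
\lambda_m(k)=\int_0^\infty\bigl[\tilde K(q^2+k^2)J_m(q)^2-\tilde K(q^2)J_1(q)^2\bigr]q\,dq .
\end{gathered}
\end{equation}
Integration by parts gives $\int_0^\infty\tilde K'(q^2)J_1^2q\,dq=\sigma/\pi$. Hence
\begin{equation}\label{eq:cont}
|h|+|\sigma|+\|\phi\|_{C^1}+\sup_{m,k}|\lambda_m(k)|\le C\|K\|_*,\qquad
\Bigl|\lambda_1(k)-\frac\sigma\pi k^2\Bigr|\le C\|K\|_*k^4 .
\end{equation}
All these quantities are linear in $K$. It follows that (K2) and (K4) are preserved by perturbations that are small in $\|\cdot\|_*$ and keep $\sigma=0$.

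\subsection{A stable filament with zero line tension}

A short-range attraction acts like surface tension and makes a cylinder unstable to pearling. We counter it by a repulsion concentrated at frequencies near a zero of $J_1$, to which the straight cylinder is almost insensitive.

\begin{proposition}\label{prop:K0}
There is a kernel $K_0$ that satisfies \textup{(K2)--(K4)} and the hypothesis of Lemma~\ref{lem:approx}.
\end{proposition}

\begin{proof}
Let $q_1=3.83\ldots$ be the first positive zero of $J_1$. We take
\[
\hat K_0(q)=-e^{-q^2/(2b)}+\rho(q),\qquad 0\le\rho\in C_c^\infty\bigl((q_1,q_1+\beta)\bigr),
\]
where $b$ is large and $\beta$ is then chosen small. Put $d\mu=\rho(q)q\,dq$ and $\iota_m=be^{-b}I_m(b)$. Weber's formula $\int_0^\infty e^{-q^2/(2b)}J_m(q)^2q\,dq=\iota_m$ and \eqref{eq:bessel} give
\begin{equation}\label{eq:lam0}
\lambda_m(k)=\iota_1-e^{-k^2/(2b)}\iota_m+\int_{q>|k|}J_m\bigl(\sqrt{q^2-k^2}\bigr)^2d\mu-\int J_1^2\,d\mu .
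\end{equation}
By \eqref{eq:cont}, the Gaussian contributes $s_b:=\iota_1/(2b)$ to $\sigma/\pi$. Note that $s_b\to0$ as $b\to\infty$. On the support of $\rho$, the function $J_1J_1'/q$ is positive and comparable to both $q-q_1$ and $|J_1|$. We normalize $\rho$ by
\begin{equation}\label{eq:norm}
\int\frac{J_1J_1'}q\,d\mu=s_b .
\end{equation}
Then (K3) holds. With absolute constants, we also have
\begin{equation}\label{eq:mu}
\int|J_1|\,d\mu\le Cs_b,\qquad \int J_1^2\,d\mu\le C\beta s_b,\qquad \int d\mu\ge cs_b/\beta .
\end{equation}

We first verify (K2). The Gaussian contribution to $K_0*\one_Z$ is increasing in $r$. As a function of $x=\sqrt b\,(r-1)$, it converges in $C^1_{\rm loc}$ as $b\to\infty$ to $-(2\pi)^{-1/2}\int_x^\infty e^{-y^2/2}dy$. Thus its contribution to $h$ tends to $1/2$. Its contribution to $\phi$ has slope at least $c\sqrt b$ for $|r-1|\le b^{-1/2}$, and elsewhere it has the required sign and modulus at least $c$. By \eqref{eq:bessel} and \eqref{eq:mu}, the contribution of $\rho$ is $O(s_b)$ in $C^1$. Hence (K2) holds for large $b$, uniformly in small $\beta$. Since $\iota_1/\iota_0=1-1/(2b)+O(b^{-2})$, we can fix such a $b$ with $\iota_1>e^{-2/b}\iota_0$.

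We now verify (K4) for small $\beta$. The last term of \eqref{eq:lam0} is $O(\beta)$.

For $|m|\ge2$ we have $\iota_m\le\iota_2<\iota_1$, so $\lambda_m\ge\iota_1-\iota_2-C\beta$.

For $m=0$ and $|k|\ge2$ we have $\lambda_0(k)\ge\iota_1-e^{-2/b}\iota_0-C\beta$. For $m=0$ and $|k|\le2$, the argument $\sqrt{q^2-k^2}$ lies in $[3,4]$, where $J_0$ has no zero. By \eqref{eq:mu}, $\lambda_0(k)\ge c/\beta-C$ in this range.

For $m=\pm1$, let $f(x)=J_1(\sqrt x)^2$. Then $f'(q^2)=J_1J_1'/q$ and $f''(q_1^2)>0$. Hence there are absolute constants $k_0,c>0$ such that
\[
f(q^2-k^2)-f(q^2)\ge-k^2f'(q^2)+ck^4\qquad(|k|\le k_0,\ q\in\operatorname{supp}\rho).
\]
Also, $\iota_1(1-e^{-k^2/(2b)})\ge s_bk^2-Ck^4$. The terms of order $k^2$ cancel by \eqref{eq:norm}, so $\lambda_1(k)\ge(c/\beta-C)k^4$ for $|k|\le k_0$. For $|k|\ge k_0$ we have $\lambda_1(k)\ge\iota_1(1-e^{-k_0^2/(2b)})-C\beta$. This proves (K4).
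\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We write $\sigma[K]$ to indicate the dependence on $K$. Lemma~\ref{lem:approx}, applied to a Gaussian, gives $K_1\in\mathcal S$ with $\sigma[K_1]=1$. Choose $K_2\in\mathcal S$ close to $K_0$. Let $d$ exceed every diffusion coefficient in $K_1$ and $K_2$, and define $K_3\in\mathcal S$ by
\[
\tilde K_3(x)=\prod_{l=1}^5(1+ldx)^{-1}.
\]
The coefficient of $G_{5d}$ in $K_3$ is $\prod_{l=1}^4(1-l/5)^{-1}>0$. Set
\[
K=K_2+\epsilon K_3-\sigma[K_2+\epsilon K_3]\,K_1,\qquad \epsilon>0 .
\]
Then $\sigma[K]=0$. The term $G_{5d}$ dominates at infinity, so (K1) holds. Finally, $\|K-K_0\|_*$ is as small as we wish if $K_2$ is close to $K_0$ and $\epsilon$ is then taken small. Hence (K2) and (K4) follow from \eqref{eq:cont}.
\end{proof}

\section{An energy barrier for curved filaments}\label{sec:barrier}

Throughout this section, we assume (K1)--(K4) and take $R\ge R_0+20$ so large that
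\begin{equation}\label{eq:R}
\int_{|x|>R-5}|K|\,dx\le\tfrac12\inf_{r\ge3/2}\phi(r).
\end{equation}
The constants $c$ and $C$ may depend on $K$ and $R$. They never depend on $\delta$ or on the length of a curve.

\subsection{The core of a filament}

Fix a radial function $\chi\in C_c^\infty(\R^3)$ that is strictly decreasing in $B(0,2)$ and vanishes outside this ball. Then $F_0=\chi*\one_Z$ is nonincreasing in $r$, and $F_0''(0)<0$. Choose $r_1\in(0,1/10)$ such that $F_0''(r)$ and $F_0'(r)/r$ are negative on $[0,2r_1]$. For $F=\chi*u$, let $\Pi(x)$ be the spectral projection of $\nabla^2F(x)$ associated with its two lowest eigenvalues. When $\omega(u)$ is small, we define the \emph{core} of $u$ by
\[
\Gamma(u)=\{x: F(x)>F_0(r_1),\ \Pi(x)\nabla F(x)=0\}.
\]

\begin{lemma}\label{lem:core}
Let $u\in L^2(\R^3)$ and $\omega(u)\le\delta$, where $\delta$ is sufficiently small. Then $\Gamma(u)$ is empty or a link, and the following hold.
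\begin{itemize}
\item[(i)] If $\int_{B(p,R)}|u-\one_T|\le2\delta$, then in $B(p,R-4)$ the core coincides with a graph over the axis of $T$ whose $C^2$ norm is at most $C\delta$. In particular, its curvature is at most $C\delta$, its normal tube of radius $2$ is embedded, and
\begin{equation}\label{eq:loc}
\int_{B(p,R-5)}|u-\one_{T_1(\Gamma(u))}|\,dx\le C\delta\qquad\text{for all }p .
\end{equation}
\item[(ii)] Let $x\in\Gamma(u)$, and let $T$ be a straight tube for which $e=\|\chi*(u-\one_T)\|_{C^4(B(x,1))}$ is sufficiently small. Then the curvature at $x$, the distance from $x$ to the axis of $T$, and the angle between the tangent at $x$ and this axis are at most $Ce$.
\item[(iii)] If $\omega(u_n)\le\delta$, $u_n\to u$ in $L^2_{\rm loc}$, and the cores $\Gamma(u_n)$ lie in a fixed ball, then $\Gamma(u_n)\to\Gamma(u)$ in $C^1$. The isotopy type of the core is locally constant in the $L^2$ topology.
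\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $F$ is $C^4$ close to $\chi*\one_T$ on a ball. There, $F>F_0(r_1)$ is possible only within distance $2r_1$ of the axis. In this region the Hessian of $\chi*\one_T$ has two negative eigenvalues and the eigenvalue zero, so $\Pi$ depends smoothly on $\nabla^2F$. The equation $\Pi\nabla F=0$ is equivalent to its two components normal to the axis. For $\chi*\one_T$ these read $F_0'(|z|)z/|z|=0$, and the only solution $z=0$ is nondegenerate.

The implicit function theorem shows that the solution set is a smooth graph over the axis. Its $C^2$ norm is bounded by $C\|F-\chi*\one_T\|_{C^4}$, and it depends continuously on $F$. Every $C^k$ norm of $\chi*(u-\one_T)$ is controlled by a local $L^1$ norm of $u-\one_T$, so (i)--(iii) follow. The core is compact because $F$ tends to zero at infinity. Under $L^2$ convergence, $F$ converges uniformly, and so the cores stay in a fixed ball.
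\end{proof}

\subsection{Expansion in tubular coordinates}

Let $\gamma:\R\to\R^3$ be a smooth unit speed curve. We use a parallel normal frame $(e_1,e_2)$ \citep{Bishop}, so that $e_i'=-\kappa_i\gamma'$ and $\gamma''=\kappa_1e_1+\kappa_2e_2$. Write $\kappa=(\kappa_1,\kappa_2)$. The map
\[
X(s,z)=\gamma(s)+z_1e_1(s)+z_2e_2(s),\qquad z=rn(\theta),\quad r<2,
\]
has Jacobian $\mathcal J=1-\kappa(s)\cdot z$.

Let $\one_D(z)+w(s,z)$ be the indicator function of a set in these coordinates. We assume that $(\kappa,w)$ has period $L$ up to a fixed rotation of the $z$-plane. This holds for a closed curve of length $L$. For $0<\nu\le1/2$, define
\begin{gather*}
A(s)=\int|w|\,dz,\qquad B(s)=\int|r-1||w|\,dz,\qquad
\psi(s,\theta)=\int_{|r-1|<\nu}w\,r\,dr,\\
\cD_0=\int_0^L(|\kappa|^2+B)\,ds,\qquad
S=\int_0^L\!\!\int\phi(r)w\,dz\,ds-\frac{\phi'(1)}2\|\psi\|^2 .
\end{gather*}
Norms of $\kappa$ and $\psi$ are taken over one period.

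We have $w\le0$ for $r<1$ and $w\ge0$ for $r>1$, so $\phi w=|\phi||w|$. Moreover, $\int_0^\infty xg(x)\,dx\ge\frac12(\int_0^\infty g)^2$ whenever $0\le g\le1$. Applying this on each side of $r=1$, and using (K2), we obtain
\begin{equation}\label{eq:bath}
A^2+\int\psi^2d\theta\le CB,\qquad S\ge-C\nu\|\psi\|^2,\qquad
\int_0^LB\,ds\le C(S_++\|\psi\|^2),
\end{equation}
where $S_+=\max\{S,0\}$. For every $g\in C^1$, splitting the integral at $|r-1|=\nu$ gives
\begin{equation}\label{eq:replace}
\Bigl|\int gw\,dz-\int g(n(\theta))\psi\,d\theta\Bigr|\le C\|g\|_{C^1}B/\nu .
\end{equation}

Let $\vartheta(s,s')=|\int_s^{s'}|\kappa||$. We call $(s,s')$ a \emph{near pair} if $\vartheta(s,s')\le1/4$. With $\tilde u=\one_D+w$, and with primes denoting evaluation at $(s',z')$, set
\[
E_{\rm near}=h\int_0^L\!\!\int\mathcal J\tilde u\,dz\,ds
+\frac12\int_0^L\!\!\int_{\{s':\,\vartheta\le1/4\}}\iint K(X'-X)\,\mathcal J\mathcal J'\tilde u\tilde u'\,dz\,dz'\,ds'\,ds .
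\]
The functions $\psi$ and $\kappa\cdot n(\theta)$ are defined on a flat torus of area $2\pi L$. We expand them in its characters $e^{i(m\theta+ks)}$, with coefficients $\hat\psi$ and $\hat\kappa$. Only $m=\pm1$ occurs in $\kappa\cdot n$.

\begin{lemma}\label{lem:expand}
Suppose that $|\kappa(s)|\le\delta'$ and $\int_s^{s+1}A\le\delta'$ for all $s$, where $\delta'\le1/4$. Then
\begin{equation}\label{eq:expand}
|E_{\rm near}-Q-S|\le C\delta'\cD_0/\nu,
\end{equation}
where
\begin{equation}\label{eq:Q}
Q=\pi L\sum_{m\ne\pm1,\,k}\lambda_m(k)|\hat\psi|^2
+\pi L\sum_{m=\pm1,\,k}\frac{\lambda_1(k)}{k^4}\,|k^2\hat\psi-\hat\kappa|^2 .
\end{equation}
At $k=0$, the quotient is understood as a limit.
\end{lemma}

\begin{proof}
\emph{Step 1: Taylor expansion.} Put $\ell=s'-s$ and $\Theta=|\kappa(s)|+|\kappa(s')|+\vartheta(s,s')$. Then
\begin{equation}\label{eq:Theta}
\Theta\le(2+|\ell|)\delta',\qquad
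\int_0^L\Theta(s,s+\ell)^2ds\le C(1+|\ell|)^2\|\kappa\|^2 .
\end{equation}
Iterating the differential equation of the frame gives, in the frame at $s$,
\[
X'-X=(\ell,z'-z)+V_1+V_2+O\bigl((1+|\ell|)\vartheta^3\bigr).
\]
Here $V_i$ is an $i$-fold iterated integral of $\kappa$ over $[s,s']$, of size $O((1+|\ell|)\vartheta^i)$. The total deviation from $(\ell,z'-z)$ is at most $(2+|\ell|)\vartheta$. Hence Taylor's theorem yields
\begin{equation}\label{eq:taylor}
\one_{\{\vartheta\le1/4\}}K(X'-X)\mathcal J\mathcal J'
=K(\ell,z'-z)+P_1+P_2+O(e^{-c|\ell|}\Theta^3).
\end{equation}
The term $P_i$ is homogeneous of degree $i$ in $\kappa$, and it is $O(e^{-c|\ell|}\Theta^i)$ together with its first derivatives in $z$ and $z'$. Formula \eqref{eq:taylor} also holds when $\vartheta>1/4$, since then every term on the right is $O(e^{-c|\ell|}\Theta^3)$. By \eqref{eq:Theta}, the remainder contributes $O(\delta'\|\kappa\|^2)$ to the energy.

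We insert $\tilde u=\one_D+w$. The terms without $\kappa$ are
\[
\sigma L+\iint\phi w+\frac12\iint K(\ell,z'-z)ww',
\]
and $\sigma=0$. The terms that are linear in $\kappa$ and do not contain $w$ vanish, because they are odd under $(z,z')\mapsto(-z,-z')$. By \eqref{eq:bath}, \eqref{eq:Theta} and the Cauchy--Schwarz inequality, the term $P_1ww'$ and the terms with $P_2$ and at least one factor $w$ are $O(\delta'\cD_0)$.

It remains to consider the terms quadratic in $w$ and those bilinear in $(\kappa,w)$. We replace $w$ by $\psi$ using \eqref{eq:replace}. In each error term, $B/\nu$ is multiplied by an exponentially weighted integral of $A$ or $\Theta$, which is $O(\delta')$. This proves \eqref{eq:expand} with
\[
Q(\kappa,\psi)=\frac{\phi'(1)}2\|\psi\|^2+\frac12\iint K(\ell,n'-n)\psi\psi'+Q_1(\kappa,\psi)+Q_2(\kappa),
\]
where $Q_1$ is bilinear and $Q_2$ is quadratic.

\emph{Step 2: identification of $Q$.} The form $Q$ is invariant under translations of $s$ and rotations of the frame, and its kernels decay exponentially in $\ell$. It is therefore diagonal in $(m,k)$. Its symbols are Hermitian forms in $(\hat\kappa,\hat\psi)$ that are continuous in $k$ and independent of $L$ and of the rotation. By \eqref{eq:defs}, formula \eqref{eq:Q} holds when $\kappa=0$. In particular, it holds for $m\ne\pm1$.

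Let $m=\pm1$ and $k\ne0$. Choose $y:\R\to\R^2$ and $Y$ such that $y\cdot n$ and $Y$ are real parts of arbitrary complex multiples of $e^{i(m\theta+ks)}$. For small $\epsilon$, consider the periodic set
\[
\{(s,rn(\theta)):r<1+\epsilon Y(s,\theta)\}.
\]
We compute its energy per period in two ways, using \eqref{eq:expand} with $\nu=1/2$.

In coordinates around the straight axis, the result is $\epsilon^2Q(0,Y)+O(\epsilon^3)$. In coordinates around the curve $s\mapsto(s,\epsilon y(s))$, we have
\[
\kappa=\epsilon y''+O(\epsilon^2),\qquad \psi=\epsilon(Y-y\cdot n)+O(\epsilon^2),\qquad S=O(\epsilon^3).
\]
The period and the rotation of the frame over one period change by $O(\epsilon^2)$. Pairs that are not near are at distance at least $c/\epsilon$, so they contribute $O(e^{-c/\epsilon})$. The result is therefore $\epsilon^2Q(y'',Y-y\cdot n)+O(\epsilon^3)$.

Thus $Q(y'',Y-y\cdot n)=Q(0,Y)$. Since $\hat Y=\hat\psi-\hat\kappa/k^2$, this is \eqref{eq:Q} for $k\ne0$. The case $k=0$ follows by continuity.
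\end{proof}

\subsection{Proof of the barrier}

Let $\omega(\one_\Omega)\le\delta$ and $\Gamma=\Gamma(\one_\Omega)$. We use the preceding coordinates on each component of $\Gamma$, with $\nu=\delta^{1/4}$. Sums over the components are understood. Set
\[
\Omega_{\rm in}=\Omega\cap T_2(\Gamma),\qquad
\Omega_{\rm out}=\Omega\setminus T_2(\Gamma),\qquad
\cD=\cD_0+|\Omega_{\rm out}| .
\]
By Lemma~\ref{lem:core}, the hypothesis of Lemma~\ref{lem:expand} holds with $\delta'=C\delta$.

The form $Q$ is degenerate, because a displacement of the curve can be compensated by $\psi$. The choice of the core as the reference curve removes this degeneracy.

\begin{lemma}\label{lem:gauge}
For sufficiently small $\delta$, we have $\|\kappa\|^2+\|\psi\|^2\le CQ+C\nu\cD$.
\end{lemma}

\begin{proof}
Fix $s_0$ and let $I=[s_0-4,s_0+4]$. We use the frame at $s_0$ as Cartesian coordinates, so that $Z$ is the tube around the tangent line. Define $y$ by $y''=\kappa$ and $y(s_0)=y'(s_0)=0$. Put
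\[
Y=\psi+y\cdot n,\qquad
A_*=\int_I(|\kappa|+A)\,ds,\qquad
B_*=\int_IB\,ds+|\Omega_{\rm out}\cap B(\gamma(s_0),3)| .
\]
Then $A_*+B_*\le C\delta$ and $\int(A_*^2+B_*)\,ds_0\le C\cD$.

On $I$, the map $X$ differs from $(s-s_0,z)$ by $V+O(A_*^2)$, where $V=(-z\cdot y',y)$ and $\operatorname{div}V=-\kappa\cdot z$. Let $g$ be a smooth function supported in $\overline{B(\gamma(s_0),3)}$. The divergence theorem and \eqref{eq:replace} give
\begin{equation}\label{eq:weak}
\int_\Omega g=\int_Zg+\int_{\partial Z}gY+O\bigl(\|g\|_{C^2}(\delta A_*+B_*/\nu)\bigr).
\end{equation}
Let $a:I\to\R^2$ be the affine function for which $a\cdot n$ is the best approximation of $Y$ in $L^2(I\times S^1)$. Its coefficients are $O(A_*)$. Let $T$ be the straight tube around its graph. Then \eqref{eq:weak} also holds with $(T,a\cdot n)$ in place of $(\Omega,Y)$. We subtract the two formulas and take for $g$ the translates of $\chi$ and of its derivatives. This yields
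\[
e(s_0):=\|\chi*(\one_\Omega-\one_T)\|_{C^4(B(\gamma(s_0),1))}
\le C\bigl(\|Y-a\cdot n\|_{L^2(I\times S^1)}+\delta A_*+B_*/\nu\bigr).
\]
The right-hand side is small, since $|\psi|\le C\nu$. Lemma~\ref{lem:core}(ii) gives $|\kappa(s_0)|+\sup_I|a|\le Ce(s_0)$. Consequently,
\[
\|\psi\|_{L^2(I\times S^1)}\le\|Y-a\cdot n\|_{L^2(I\times S^1)}+Ce(s_0)+C\|\kappa\|_{L^2(I)} .
\]
Squaring these estimates and integrating in $s_0$, we obtain
\[
\|\kappa\|^2+\|\psi\|^2\le C\int_0^L\|Y-a\cdot n\|_{L^2(I\times S^1)}^2\,ds_0+C(\delta^2+\delta/\nu^2)\cD .
\]

The last term is at most $C\nu\cD$. In the integral, different Fourier modes are orthogonal. A mode with $m\ne\pm1$ contributes at most $CL|\hat\psi|^2$. For a mode with $m=\pm1$ and $k\ne0$, the function $Y$ equals $(\hat\psi-\hat\kappa/k^2)e^{i(m\theta+ks)}$ modulo an affine function times $e^{im\theta}$. The distance in $L^2(I)$ from $e^{iks}$ to the affine functions is $O(\min\{k^2,1\})$. Hence this mode contributes at most
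\[
CL(1+k^4)^{-1}|k^2\hat\psi-\hat\kappa|^2,
\]
and the same bound holds for $k=0$. By (K4) and \eqref{eq:Q}, the sum is at most $CQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
\emph{Step 1: the part outside the tube.} We have
\[
E(\Omega)=E(\Omega_{\rm in})+\int_{\Omega_{\rm out}}\bigl(h+K*\one_{\Omega_{\rm in}}+\tfrac12K*\one_{\Omega_{\rm out}}\bigr)dx .
\]
Fix $x\in\Omega_{\rm out}$. Points outside $B(x,R-5)$ contribute nonnegatively to both convolutions, by (K1). Inside this ball, $\Omega_{\rm out}$ has volume $O(\delta)$. Up to a volume $O(\delta)$, the set $\Omega_{\rm in}$ coincides there with a straight tube whose axis is at distance at least $3/2$ from $x$. By \eqref{eq:R}, the integrand is bounded below by a positive constant when $\delta$ is small. Thus
\[
E(\Omega)\ge E(\Omega_{\rm in})+c|\Omega_{\rm out}| .
\]

\emph{Step 2: the part inside the tube.} A closed curve has total curvature at least $2\pi$. Therefore a pair of points of $\Gamma$ is represented at most once among the near pairs with $0\le s<L$. We call all other pairs \emph{far}, including those on different components. Then
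\[
E(\Omega_{\rm in})=E_{\rm near}+E_{\rm far},
\]
where $E_{\rm far}$ is the interaction over far pairs.

By Lemma~\ref{lem:core}(i), two points of $\Gamma$ at distance less than $R-10$ are joined by an arc of total curvature $O(\delta)$, so they form a near pair. Hence $E_{\rm far}$ involves $K$ only at distances at least $R-14\ge R_0$, and $E_{\rm far}\ge0$.

Lemma~\ref{lem:expand} and \eqref{eq:bath} now give
\[
E(\Omega)\ge Q+S_++c|\Omega_{\rm out}|+E_{\rm far}-C\nu\cD .
\]
On the other hand, \eqref{eq:bath} and Lemma~\ref{lem:gauge} give
\[
\cD\le C(Q+S_++|\Omega_{\rm out}|)+C\nu\cD .
\]
Since $Q\ge0$, we conclude for small $\delta$ that
\begin{equation}\label{eq:coercive}
E(\Omega)\ge c\cD+E_{\rm far}\ge0 .
\end{equation}

\emph{Step 3: the positive barrier.} Suppose first that there are $\gamma(s)\in\Gamma$ and another point of $\Gamma$, at distance at most $2R+2$ from it, that does not lie on the arc $\gamma([s-3R,s+3R])$. For a near pair, the chord is at least $9/10$ of the arc. It follows that all pairs formed from unit arcs around these two points are far. The set $\Omega$ has volume at least one in each of the two corresponding pieces of the tube, and $K\ge c$ for $R_0\le|x|\le3R$. Hence $E_{\rm far}\ge c$.

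If there is no such pair, then the part of $\Gamma$ in any ball $B(p,R+1)$ lies on a single arc of length $6R$. This arc deviates from a tangent line by at most $C\|\kappa\|$. Moreover, by \eqref{eq:bath}, the sets $\Omega$ and $T_1(\Gamma)$ differ in $B(p,R)$ by a volume at most $C(\cD^{1/2}+\cD)$. Hence $\omega(\one_\Omega)\le C(\cD^{1/2}+\cD)$. If $\omega(\one_\Omega)\ge\delta/4$, this forces $\cD\ge c\delta^2$.

In both cases, \eqref{eq:coercive} gives $E(\Omega)\ge c_\delta>0$.

\emph{Step 4: large links.} In this step, constants may also depend on $\Gamma_0$. Clearly $\omega(\one_{\Omega_\Lambda})=O(1/\Lambda)$. We apply Lemma~\ref{lem:expand} to the curves $\Lambda\Gamma_0$ with $w=0$. Since $\|\kappa\|^2=O(1/\Lambda)$ and $\lambda_1(k)/k^4$ is bounded, $E_{\rm near}=O(1/\Lambda)$. The property of being a near pair is invariant under dilation. Far pairs are therefore at distance at least $c\Lambda$, and $E_{\rm far}=O(\Lambda^2e^{-c\Lambda})$.
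\end{proof}

\section{Existence of knotted stationary solutions}\label{sec:exist}

Let
\[
W(u)=\tfrac14u^2(1-u)^2,\qquad H(u)=3u^2-2u^3,
\]
and, for $0<\tau<1$ and $u\in H^1(\R^3)$, define
\[
\cE(u)=\frac1\eta\int\Bigl(\frac{\eps^2}2|\nabla u|^2+W(u)\Bigr)dx+\frac12\int u\,K*u\,dx+(h+\tau)\int H(u)\,dx .
\]
With $\alpha=\frac12+6\eta(h+\tau)$, we have
\begin{equation}\label{eq:grad}
-\eta\cE'(u)=\eps^2\Delta u+u(1-u)(u-\alpha)-\eta K*u .
\end{equation}
Thus every critical point of $\cE$ gives a stationary solution of \eqref{eq:FHN} with $v_j=G_{d_j}*u$.

For $u\in H^1$, let $\Omega_u=\{u>1/2\}$. Pointwise,
\[
|u-\one_{\Omega_u}|^2\le16W(u),\qquad |H(u)-\one_{\Omega_u}|\le CW(u).
\]
By Young's inequality, replacing $u$ by $\one_{\Omega_u}$ changes the convolution term by at most $\frac\tau2|\Omega_u|+C\tau^{-1}\int W(u)$. Hence, for $\eta$ small depending on $\tau$,
\begin{equation}\label{eq:lower}
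\cE(u)\ge E(\Omega_u)+\frac\tau2|\Omega_u|+\frac1{2\eta}\int\bigl(\eps^2|\nabla u|^2+W(u)\bigr)dx .
\end{equation}

We take $R$ large and then $\delta$ small, as in Theorem~\ref{thm:barrier} and Lemma~\ref{lem:core}. Further restrictions, which depend only on $K$ and $\varrho$, appear below. Choose $\beta_0>0$ with $4(|B(0,R)|\beta_0)^{1/2}\le\delta/8$. Then $|\omega(u)-\omega(\one_{\Omega_u})|\le\delta/8$ whenever $\int W(u)\le\beta_0$. Define
\[
\cU=\Bigl\{u\in H^1(\R^3):\ \omega(u)<\frac\delta2,\ \ \int W(u)\,dx<\beta_0,\ \ \Gamma(u)\text{ is isotopic to }\Gamma_0\Bigr\}.
\]
By Lemma~\ref{lem:core}(iii), $\cU$ is open.

\begin{proposition}\label{prop:min}
If $\tau$, $\eta$ and $\eps$ are chosen small in this order, then $\cE$ attains its infimum over $\cU$. Every minimizer satisfies
\begin{equation}\label{eq:margin}
\omega(u)\le3\delta/8,\qquad \int W(u)\,dx\le\beta_0/2 .
\end{equation}
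\end{proposition}

\begin{proof}
By Theorem~\ref{thm:barrier}, we can fix $\Lambda$ so large that $E(\Omega_\Lambda)<c_\delta/3$ and $\omega(\one_{\Omega_\Lambda})<\delta/4$. For large $\Lambda$, Lemma~\ref{lem:core} shows that the core of $\one_{\Omega_\Lambda}$ is a small normal graph over $\Lambda\Gamma_0$. Take $\tau$ with $\tau|\Omega_\Lambda|<c_\delta/3$. Then take $\eta$ such that \eqref{eq:lower} holds and $2\eta c_\delta\le\beta_0/2$.

Let $u^\eps$ be the mollification of $\one_{\Omega_\Lambda}$ at scale $\eps$. Since $\int(\eps^2|\nabla u^\eps|^2+W(u^\eps))=O(\eps)$, we have $\cE(u^\eps)\to E(\Omega_\Lambda)+\tau|\Omega_\Lambda|$ as $\eps\to0$. Thus $u^\eps\in\cU$ and $\cE(u^\eps)<c_\delta$ for small $\eps$.

Let $u\in\cU$ satisfy $\cE(u)<c_\delta$. Then $\omega(\one_{\Omega_u})\le\delta$. Theorem~\ref{thm:barrier} and \eqref{eq:lower} give $0\le E(\Omega_u)<c_\delta$, and hence $\omega(\one_{\Omega_u})<\delta/4$. Using \eqref{eq:lower} once more, we obtain \eqref{eq:margin} and a bound for $u$ in $H^1$.

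Now let $\{u_n\}$ be a minimizing sequence. By \eqref{eq:loc}, the length of $\Gamma(u_n)$ is at most $C\|u_n\|^2$. The projection of a non-split link to any line is connected, so its diameter is at most its length. After translations, all the cores lie in a fixed ball. Along a subsequence, $u_n\to u$ weakly in $H^1$, strongly in $L^2_{\rm loc}$, and almost everywhere. The bounds \eqref{eq:margin} pass to the limit, and Lemma~\ref{lem:core}(iii) shows that $u\in\cU$.

Put $z_n=u_n-u$. The functional $\cE$ is a polynomial of degree four, and $z_n\to0$ in $L^p_{\rm loc}$ for $p<6$. Hence the mixed terms tend to zero, and
\[
\cE(u_n)=\cE(u)+\cE(z_n)+o(1).
\]
For large $n$, the $L^1$ norm of $z_n$ on every unit ball is at most $C\delta$. This follows from local convergence for balls in a bounded region, and from \eqref{eq:loc} for balls far from the cores. Since $K$ decays exponentially, $|K*\one_{\Omega_{z_n}}|\le C\delta$. For small $\delta$, it follows that $E(\Omega_{z_n})\ge(h-C\delta)|\Omega_{z_n}|\ge0$. By \eqref{eq:lower}, $\cE(z_n)\ge0$. Therefore $u$ is a minimizer.
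\end{proof}

\begin{proposition}\label{prop:shape}
Let $R$ be large and $\delta$ small depending on $\varrho$. If $\tau$, $\eta$ and $\eps$ are then chosen small in this order, every minimizer of $\cE$ over $\cU$ gives a $\varrho$-tube of type $\Gamma_0$.
\end{proposition}

\begin{proof}
Let $u$ be a minimizer, $\Gamma=\Gamma(u)$, and $V=K*u$. Since $\cU$ is open, $u$ is a critical point. The conditions on $\Gamma$ in Definition~\ref{def:pattern} follow from Lemma~\ref{lem:core}.

The $L^1$ norms of $u$ on unit balls are bounded by an absolute constant. Hence $V$ and $\nabla V$ are bounded by a constant depending only on $K$. Furthermore, for any $x$ and any $T$ as in Lemma~\ref{lem:core}(i) with $p=x$,
\[
|V(x)-K*\one_T(x)|\le\delta\cdot2\|K\|_{L^\infty}+C_Ke^{-c_KR},
\]
where $C_K$ and $c_K$ depend only on $K$. By (K2), we can therefore choose $R$, $\delta$ and $\tau_0$ so that, for some $c_\varrho>0$,
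\begin{equation}\label{eq:sign}
V+h+\tau\le-c_\varrho\quad\text{in }T_{1-\varrho}(\Gamma),\qquad
V+h+\tau\ge c_\varrho\quad\text{outside }T_{1+\varrho}(\Gamma).
\end{equation}
By elliptic regularity, $u$ belongs to $H^2$ and is a classical solution tending to zero at infinity. For small $\eta$, the maximum principle gives $|u|\le2$.

For a bounded constant $V_0$, consider
\[
P(U)=W(U)+\eta(h+\tau)H(U)+\eta V_0U .
\]
For small $\eta$, it has two nondegenerate local minima, within $O(\eta)$ of $0$ and $1$. Their values are $O(\eta^2)$ and $\eta(V_0+h+\tau)+O(\eta^2)$, respectively. We fix $\eta$ so small that, whenever $|V_0+h+\tau|\ge c_\varrho$, the global minimizer $U_0$ is unique and lies within $\varrho/2$ of the value selected by the sign. Then $P(U)-P(U_0)$ is comparable to $(U-U_0)^2$ on $[-2,2]$.

Suppose that the assertion fails along a sequence $\eps_n\to0$. Then there are minimizers $u_n$ and points $x_n$, in one of the two regions in \eqref{eq:sign}, at which the required inequality is violated. Along a subsequence, $K*u_n(x_n)\to V_0$. By elliptic estimates, $U_n(x)=u_n(x_n+\eps_nx)$ converges in $C^1_{\rm loc}$ to a function $U$ that is bounded together with its gradient. Moreover, $U(0)\ne U_0$.

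Let $\zeta_r$ be a cutoff function that equals one in $B(0,r)$, vanishes outside $B(0,r+1)$, and has gradient at most $2$. Replace $U_n$ by $U_0+(1-\zeta_r)(U_n-U_0)$. This changes $u_n$ by a bounded amount on a set of volume $O(\eps_n^3)$. By \eqref{eq:margin} and Lemma~\ref{lem:core}(iii), the new function belongs to $\cU$ for large $n$. The part of the convolution term that is quadratic in the change is $O(\eps_n^6)$.

We multiply the minimality inequality by $\eta\eps_n^{-3}$ and pass to the limit. This shows that the replacement cannot lower $\int(\frac12|\nabla U|^2+P(U))$. Hence the function
\[
m(r)=\int_{B(0,r)}\bigl(|\nabla U|^2+(U-U_0)^2\bigr)dx
\]
satisfies $m(r)\le C\bigl(m(r+1)-m(r)\bigr)$, with $C$ independent of $r$. Since $m(1)>0$, it grows exponentially. This contradicts $m(r)\le Cr^3$.
\end{proof}

\section{Stability and the main result}\label{sec:stab}

We use the {\L}ojasiewicz--Simon inequality \citep{Simon} in the following form \citep[Theorem~1]{FM}. Let $\mathcal X$ be a Banach space that is continuously embedded in its dual. Suppose that $\cE:\mathcal X\to\R$ is analytic, $\cE'(u_*)=0$, and $\cE''(u_*):\mathcal X\to\mathcal X^*$ is Fredholm of index zero. Then there are $\theta\in(0,1/2]$ and $C$ such that
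\begin{equation}\label{eq:LS}
|\cE(u)-\cE(u_*)|^{1-\theta}\le C\|\cE'(u)\|_{\mathcal X^*}
\end{equation}
in a neighborhood of $u_*$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the parameters as in Propositions~\ref{prop:min} and \ref{prop:shape}, with $\eta\le1$ and $\eta\|K\|_{L^1}<1/2$. Let $u_*$ be a minimizer of $\cE$ over $\cU$. Then (a) holds.

The functional $\cE$ is a continuous polynomial on $\mathcal X=H^1(\R^3)$. The operator $\eta\cE''(u_*)$ is the sum of the coercive operator $-\eps^2\Delta+\alpha+\eta K*$ and multiplication by a bounded function that vanishes at infinity. The latter is compact from $H^1$ to $H^{-1}$. Thus \eqref{eq:LS} holds on a closed ball $\mathcal B\subset\cU$ centered at $u_*$.

For a solution of \eqref{eq:FHN}, put $z_j=v_j-G_{d_j}*u$. By \eqref{eq:grad},
\[
u_t=-\eta\cE'(u)-\eta\sum_ja_jz_j,\qquad
\xi\,\partial_tz_j=(d_j\Delta-1)z_j-\xi\,G_{d_j}*u_t .
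\]
Define
\[
\mathcal F=\eta\bigl(\cE(u)-\cE(u_*)\bigr)+\frac12\sum_j\|z_j\|^2 .
\]
Since $\|G_d\|_{L^1}=1$, the assumption on $\xi$ gives, for $t>0$,
\begin{align*}
\frac{d\mathcal F}{dt}
&\le-\|u_t\|^2-\frac1\xi\sum_j\|z_j\|^2+\sum_j(1+|a_j|)\|z_j\|\|u_t\|\\
&\le-\frac12\|u_t\|^2-\frac1{2\xi}\sum_j\|z_j\|^2 .
\end{align*}
Let $\mathcal N=\|u_t\|+\sum_j\|z_j\|$, and suppose that $\mathcal F(0)$ is small. As long as $u(t)\in\mathcal B$, we have $0\le\mathcal F(t)\le\mathcal F(0)$ and $\|\cE'(u)\|\le C\mathcal N$. By \eqref{eq:LS}, $\mathcal F^{1-\theta}\le C\mathcal N$. Hence $-\frac d{dt}\mathcal F^\theta\ge c\mathcal N$ while $\mathcal F>0$, and $\mathcal N=0$ once $\mathcal F=0$. Therefore
\begin{equation}\label{eq:length}
\int_0^t\mathcal N\,ds\le C\mathcal F(0)^\theta .
\end{equation}

In particular, $\|u(t)-u_*\|\le\|u(0)-u_*\|+C\mathcal F(0)^\theta$. By interpolation between $L^2$ and $L^6$, all terms of $\cE$ other than the gradient term are uniformly continuous on $\mathcal B$ with respect to the $L^2$ norm. Thus $\|\nabla u(t)\|^2-\|\nabla u_*\|^2$ is small. So is $\int\nabla u_*\cdot\nabla(u(t)-u_*)$, because $u_*\in H^2$. It follows that $\|u(t)-u_*\|_{H^1}$ and $\|z_j(t)\|$ are as small as we wish, provided the initial data are sufficiently close to the stationary solution. Hence $u(t)$ never reaches the boundary of $\mathcal B$. The solution is global, and (b) follows.

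By \eqref{eq:length}, $u(t)$ converges in $L^2$ to some $u_\infty\in\mathcal B$. The function $\mathcal F$ is nonincreasing and $\mathcal F^{1-\theta}$ is integrable, so $\mathcal F(t)\to0$. Thus $z_j(t)\to0$ in $L^2$ and $\cE(u(t))\to\cE(u_*)$. Weak lower semicontinuity of the gradient term shows that $u_\infty$ is a minimizer over $\cU$. Convergence of the energy then gives convergence in $H^1$. Proposition~\ref{prop:shape} applies to $u_\infty$, which proves (c).
\end{proof}

\section{Conclusion}

We have shown that a homogeneous and isotropic reaction--diffusion system with a single cubic nonlinearity can have stable stationary patterns of every knot type and every non-split link type. The chemicals combine three effects. A short-range attraction holds a filament together. A repulsion near one wavelength fixes its radius and cancels its line tension. A weak long-range repulsion keeps different strands apart. The approximation of radial kernels by Green functions produces all three effects from finitely many linear equations, and the same equations serve for all links.

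The result has several limitations. The proof gives no explicit value of $M$, and it does not show that the classical case $M=1$ suffices. The thresholds for $\tau$ and $\eps$ depend on the link, so a single choice of all the parameters is shown to support only a prescribed finite collection of links. The patterns are stationary, and the stability of knotted scroll waves is not addressed. Theorems~\ref{thm:barrier} and \ref{thm:main} use the kernel only through (K1)--(K4), so they apply to any smaller set of chemicals for which these conditions can be verified.

\end{document}
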